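\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\per}{{\rm per}}
\newcommand{\TH}{\widehat{H}}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf Holonomy of $Hom$-complexes, periodic cohomology,\\ and the Lov\'asz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Zivaljevi\'c extended one parity of the Lov\'asz-Babson-Kozlov theorem from odd cycles to simplicial complexes with an involution which acts on a facet as a non-trivial projectivity. We find the best possible chromatic bound for both parities, for every group of projectivities and every group of symmetries acting faithfully on a facet. The answer is governed by the periods of group cohomology. We also determine which long odd subdivisions of connected cores are homotopy test graphs.
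\end{abstract}

\section{Introduction}

A family of colorings of a simplicial complex $\Gamma$ can be restricted to a facet $\sigma$. \v Zivaljevi\'c \cite{Z1, Z2} observed that the homotopy class of this restriction is preserved by parallel transport, so that it is invariant under Joswig's group of projectivities $\Pi(\Gamma,\sigma)$. Applying this to one involution, he obtained a short proof of half of the Lov\'asz conjecture, and an extension of that half to simplicial complexes. The restriction to one parity comes from the degree of the antipodal map.

In this paper we use the whole group of projectivities. The parity condition then turns out to express the fact that the cohomology of $\Z_2$ has period two. If the group has a longer period, the chromatic bound has fewer exceptions, and if it has no period there are none. The symmetry need not be an involution, and it need not act as a projectivity.

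We also prove the converse. Each exception allowed by group cohomology is realized by finite complexes, even under the strong assumption that the whole $Hom$-complex is highly connected.

\section{The Lov\'asz conjecture and the parity condition}

A graph $T$ is a {\em homotopy test graph} if, for all graphs $H$ and all $m\geq 0$,
\[
Hom(T,H) \mbox{ is $(m-1)$-connected } \Rightarrow \chi(H)\geq m+\chi(T).
\]
The graph $K_2$ has this property \cite{Lov}. Lov\'asz conjectured it for odd cycles, and Babson and Kozlov \cite{BK2} proved the conjecture. Hoory and Linial \cite{HL} showed that the property can fail.

Following \cite{Z1}, call a pure $d$-dimensional complex $\Gamma$ a {\em $\Phi_d$-complex} if it carries an involution whose restriction to an invariant facet $\sigma$ is a non-trivial element of $\Pi=\Pi(\Gamma,\sigma)$. The main theorem of \cite{Z1}, see also \cite[Theorem 4.21]{Z2}, is the implication
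\begin{equation}\label{eq:Z}
Coind_{\Z_2}(Hom(\Gamma,K))\geq m \Rightarrow \chi(K)\geq m+d+2
\end{equation}
for $\Phi_d$-complexes and {\em even} $m$.

Schultz \cite{S1} reached all $m$ for odd cycles, and for other graphs, under the additional assumption that the involution has a fixed point in a complex such as $Hom(K_2,\Gamma)$. More test graphs were constructed by Dochtermann and Schultz \cite{DS}. In \cite{S2} Schultz used the cohomology of cyclic and dihedral automorphism groups to prove or disprove the test property for stable Kneser graphs. Matsushita \cite{Mat} found a $\Phi_1$-complex for which (\ref{eq:Z}) fails at $m=1$. His graph is nevertheless a homotopy test graph, so it does not contradict the version of (\ref{eq:Z}) which assumes $(m-1)$-connectivity.

Our objective is to find the exact range of (\ref{eq:Z}). For $\Phi_d$-complexes it is shown in Table~\ref{tab}. For every group $\Pi$ and every $m$ not listed, even the connectivity version has a counterexample (Corollary~\ref{cor:phi}).

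\begin{table}[hbt]
\begin{center}
\begin{tabular}{||l|l||}\hline
{\bf Group of projectivities $\Pi$} & {\bf (\ref{eq:Z}) holds for}\\ \hline\hline
contains $\Z_2\times\Z_2$ & all $m$\\ \hline
has a generalized quaternion Sylow $2$-subgroup & $m\not\equiv 3 \pmod 4$\\ \hline
is not cyclic, but has a cyclic Sylow $2$-subgroup & even $m$ and $m=1$\\ \hline
is cyclic & even $m$\\ \hline
\end{tabular}
\end{center}
\caption{The exact range for $\Phi_d$-complexes.}\label{tab}
\end{table}

The general statements are in Section~\ref{sec:main}. Theorem~\ref{thm:bound} is a bound for a symmetry of any prime order, which contains both the theorem of \cite{Z1} and the full Babson-Kozlov theorem. Theorem~\ref{thm:main} gives the optimal bound in terms of the two groups involved. Theorem~\ref{thm:graphs} shows that for long subdivisions of a core the fixed point in Schultz's criterion is necessary, whatever the automorphism group is.

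\section{Parallel transport and symmetries}

\subsection{Generalities}

Groups and complexes are finite, unless they arise as fundamental groups, universal covers or classifying spaces. Throughout, $\Gamma$ is a pure simplicial complex of dimension $d\geq1$, $\sigma$ is a facet, and $\Sym$ is the group of permutations of the vertices of $\sigma$. A {\em ridge} is a $(d-1)$-face. A simplicial map is {\em non-degenerate} if it is injective on each simplex, and $\Gamma$ is a {\em core} if all its non-degenerate self-maps are automorphisms. The chromatic number $\chi(K)$ is that of the $1$-skeleton of $K$.

The cells of $Hom(\Gamma,K)$ are the products $\prod_v\Delta^{\eta(v)}$, where $\eta$ assigns non-empty sets of vertices of $K$ to the vertices $v$ of $\Gamma$, so that each choice of representatives is a non-degenerate map. The construction is functorial for non-degenerate maps, and $Aut(\Gamma)$ acts by $a\eta=\eta\circ a^{-1}$. A point of $Hom(\Gamma,\Delta^{[n]})$ assigns probability vectors on $[n]$ to the vertices of $\Gamma$, with disjoint supports at adjacent vertices.

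We write $E_mA$ for any $m$-dimensional, $(m-1)$-connected, regular cell complex with a free action of the group $A$. It maps equivariantly to every $(m-1)$-connected $A$-space. By definition $Coind_A(W)\geq m$ if there is an $A$-map $E_mA\to W$. In particular this holds if $W$ is $(m-1)$-connected. By \cite{BK1}, the complex
\[
Y_m:=Hom(\sigma,\Delta^{[m+d+1]})=Hom(K_{d+1},K_{m+d+1})
\]
is an $E_m\Sym$, hence an $E_mG$ for each subgroup $G\leq\Sym$.

\subsection{Frames and holonomy}

A {\em frame} is a non-degenerate map $\phi:\sigma\to\Gamma$, for example the inclusion $\iota$. Write $\phi\sim\psi$ if $\phi$ can be turned into $\psi$, through frames, by changing one value at a time. One such change is the composition with a perspectivity. Thus the {\em group of projectivities} \cite{Jos}, or {\em holonomy group}, is
\[
\Pi=\Pi(\Gamma,\sigma)=\{g\in\Sym \mid \iota g\sim\iota\}.
\]

\begin{defn}
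For $B\leq Aut(\Gamma)$ let
\[
\Pi_B:=\{g\in\Sym\mid \iota g\sim b\iota \mbox{ for some } b\in B\}.
\]
An automorphism $\omega$ is a {\em mirror} if it fixes pointwise a ridge of $\phi(\sigma)$ for some frame $\phi\sim\iota$.
\end{defn}

The relation $\sim$ is preserved by $\phi\mapsto a\phi g$ for $a\in Aut(\Gamma)$ and $g\in\Sym$. Hence $\Pi_B$ is a group which contains $\Pi$ as a normal subgroup. If $\sigma$ is $B$-invariant then $\Pi_B=(B|_\sigma)\Pi$. An automorphism of a connected graph is a mirror if and only if it fixes a vertex.

Part (a) below is the transport principle of \cite{Z1}. The idea of (b) is from \cite{S1}.

\begin{prop}\label{prop:transport}
Let $\widehat\iota: Hom(\Gamma,\Delta^{[n]})\to Hom(\sigma,\Delta^{[n]})$ be the restriction.
\begin{enumerate}
\item[{\rm (a)}] If $\iota g\sim b\iota$ then $g\circ\widehat\iota\simeq\widehat\iota\circ b$.
\item[{\rm (b)}] If $\omega$ is a mirror then $\widehat\iota$ is homotopic to an $\omega$-invariant map.
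\end{enumerate}
\end{prop}

\begin{pf}
Put $\widehat\phi(\eta)=\eta\circ\phi$. If several frames agree outside one vertex of $\sigma$, then any convex combination of the associated maps takes values in $Hom(\sigma,\Delta^{[n]})$. So $\phi\sim\psi$ implies $\widehat\phi\simeq\widehat\psi$, and (a) follows from $\iota g^{-1}\sim b^{-1}\iota$. For (b), take the average of the maps associated to the frames $\omega^k\phi$.
\end{pf}

\section{Flat maps and periodic cohomology}

\subsection{Periods}

Let $P$ be a Sylow $p$-subgroup of $G$. Put
\[
\per_p(G):=\begin{cases}
2\,[N_G(P):C_G(P)] & \mbox{if $P$ is cyclic,}\\
4 & \mbox{if $P$ is generalized quaternion,}\\
\infty & \mbox{otherwise,}
\end{cases}
\]
where $\infty$ divides no positive integer. The last case occurs exactly when $G$ contains $\Z_p\times\Z_p$. By a theorem of Swan \cite{Swan}, see also \cite[VI.9]{Brown}, if $\per_p(G)$ divides $n$ then the $p$-primary part of the Tate cohomology ring $\TH^*(G;\Z)$ has an invertible element of degree $n$.

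Let $Y$ be an $E_mG$ with $m\geq1$, and let $\Bbbk$ be $\Z$ or $\F_p$. The exact sequence $0\to H_m(Y;\Bbbk)\to C_m\to\dots\to C_0\to\Bbbk\to0$ gives isomorphisms
\begin{equation}\label{eq:shift}
\TH^i(G;H_m(Y;\Bbbk))\cong\TH^{i-m-1}(G;\Bbbk).
\end{equation}
They commute with restriction to subgroups and with equivariant maps between such complexes. Recall that $\TH^0(G;M)=M^G/\mathcal{N}_GM$, where $\mathcal{N}_G=\sum_{g\in G}g$.

\begin{prop}\label{prop:res}
Let $C\leq G$ have prime order $p$, and let $n\geq2$.
\begin{enumerate}
\item[{\rm (a)}] If $\per_p(G)=\infty$, the restriction $\TH^{-n}(G;\Bbbk)\to\TH^{-n}(C;\Bbbk)$ is zero.
\item[{\rm (b)}] If $n$ is even and this restriction is non-zero for $\Bbbk=\F_p$, then $\per_p(G)$ divides $n$.
\end{enumerate}
\end{prop}

\begin{pf}
Choose a Sylow subgroup $P\geq C$.

(a) The group $C$ commutes with another subgroup $D\leq P$ of order $p$. Indeed, take any other one if $C$ is central in $P$, and a central one otherwise. The restriction factors through the transfer $t:H_{n-1}(C\times D;\Bbbk)\to H_{n-1}(C;\Bbbk)$. If $i$ is the inclusion of $C$ and $r$ the projection onto it, then $t=r_*i_*t=p\,r_*=0$.

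(b) By (a), $P$ is cyclic or generalized quaternion. In the first case $N_G(P)/C_G(P)$ has order $e$ prime to $p$, so it embeds in $Aut(C)=\F_p^*$. An element $r\in\F_p^*$ acts on $\TH^{-n}(C;\F_p)$ as multiplication by $r^{\pm n/2}$, and $N_G(P)$ fixes the classes restricted from $G$. Hence $e$ divides $n/2$.

In the second case $C$ is the center of some $Q_8\leq P$. The group $H^2(Q_8;\F_2)$ is spanned by products of classes of degree one, and these vanish on $C$. By $4$-periodicity the restriction is zero whenever $n\equiv2\pmod4$.
\end{pf}

\subsection{A theorem of Borsuk-Ulam type}

\begin{prop}\label{prop:BU}
Let $X$ be an $E_mB$, let $Y$ be an $E_mG$, and let $\Pi$ be a normal subgroup of $G$. Suppose that $\tau\in G$ and a central element $\omega\in B$ have the same prime order $p$, and that $p$ divides $|\Pi|$. Suppose that $f:X\to Y$ satisfies
\begin{enumerate}
\item[{\rm (1)}] $f\omega=\tau f$,
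\item[{\rm (2)}] $\pi f\simeq f$ for each $\pi\in\Pi$,
\item[{\rm (3)}] for each $g\in G$ there is $b\in B$ such that $gf\simeq fb$.
\end{enumerate}
Then $\per_p(G)$ divides $m+1$, and $f$ is not homotopic to an $\omega$-invariant map.
\end{prop}

\begin{pf}
Condition (2) excludes $m=0$. Identify $\langle\omega\rangle$ with $C=\langle\tau\rangle$ and put $M=H_m(Y;\Z)$. By (\ref{eq:shift}), $f_*:H_m(X)\to M$ induces an isomorphism on $\TH^*(C;-)$. Its image lies in $M^\Pi$, so
\begin{equation}\label{eq:onto}
\TH^i(C;M^\Pi)\to\TH^i(C;M) \mbox{ is onto for all } i.
\end{equation}

We first show that $\tau\in\Pi$. Otherwise $G'=\Pi C$ is a semidirect product, which acts on $M^\Pi$ through the retraction $G'\to C$. Then the restriction $\TH^{m-1}(G';M^\Pi)\to\TH^{m-1}(C;M^\Pi)$ is onto, since $m-1\geq0$. By (\ref{eq:onto}) the same holds with coefficients in $M$. By (\ref{eq:shift}) this means that $\TH^{-2}(G';\Z)\to\TH^{-2}(C;\Z)\cong\Z_p$ is onto. But a Sylow subgroup of $G'$ containing $C$ also meets $\Pi$ non-trivially, so it has two subgroups of order $p$. Thus $\per_p(G')=\infty$, contrary to Proposition~\ref{prop:res}(a).

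It follows that $C$ acts trivially on the free abelian group $M^\Pi$, so $\TH^i(C;M^\Pi)=0$ for odd $i$. Since $\TH^{m+1}(C;M)\cong\Z_p$, (\ref{eq:onto}) shows that $m$ is odd.

Let $C$ act freely on $S^m$ by complex scalars, and choose $C$-maps $\mu:S^m\to X$ and $\nu:Y\to S^m$. By (\ref{eq:shift}) the degree of $\nu f\mu$ is $1$ modulo $p$. A $C$-invariant self-map of $S^m$ factors through $S^m/C$, so its degree is divisible by $p$. This proves the last assertion.

Finally let $z_0=\mu_*[S^m]$ and $z=f_*z_0$. For $b\in B$ the map $b\mu$ is also $C$-equivariant. By (\ref{eq:shift}), $bz_0$ and $z_0$ have the same class in $\TH^0(C;H_m(X))$, that is $bz_0-z_0=\mathcal{N}_Cy$ for some $y$. As $\tau\in\Pi$, we have $f_*\mathcal{N}_Cy=pf_*y$. Condition (3) now shows that the reduction $\bar z\in H_m(Y;\F_p)$ is $G$-invariant. Its class in $\TH^0(C;H_m(Y;\F_p))$ is non-zero, because $\nu_*\bar z\neq0$ while $\nu_*\mathcal{N}_C=0$ modulo $p$. By (\ref{eq:shift}), Proposition~\ref{prop:res}(b) applies with $n=m+1$.
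\end{pf}

\subsection{Existence of flat maps}

\begin{defn}\label{def:exc}
Let $A$ and $\Pi$ be non-trivial subgroups of $\Sym$ such that $A$ normalizes $\Pi$. An $A$-map $f$ into an $\Sym$-space is {\em flat} if $\pi f\simeq f$ for all $\pi\in\Pi$. The homotopies need not be equivariant. An integer $m\geq0$ is {\em exceptional} for $(A,\Pi)$ if either
\begin{enumerate}
\item[{\rm (i)}] $m=1$ and the group $A\Pi$ is cyclic, or
\item[{\rm (ii)}] $m\geq2$ and $\per_p(A_p\Pi)$ divides $m+1$ for every prime $p$ dividing both $|A|$ and $|\Pi|$, where $A_p$ is a Sylow $p$-subgroup of $A$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:flat}
A flat map $E_mA\to Y_m$ exists if and only if $m$ is exceptional.
\end{prop}

\begin{pf}
Put $X=E_mA$ and $Y=Y_m$. The choice of $X$ is irrelevant. For $m=0$ there is no flat map, since $Y$ is discrete and $\Pi$ acts freely.

\smallskip\noindent{\em The case $m=1$.} Let $G=A\Pi$. If $G$ is cyclic, let it act on $X=S^1$ by rotations. Then any $G$-map $X\to Y$ is flat.

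Conversely, let $f$ be flat. The free group $F=\pi_1(Y/G)$ acts freely on the universal cover of $Y$, by the lifts of elements of $G$. A lift $\tilde f$ to the universal covers is equivariant along a homomorphism $\theta:\pi_1(X/A)\to F$, whose image $H$ projects onto $A$. The subgroup $H_0=\theta(\pi_1X)$ is normal and of finite index in $H$, hence non-trivial. A homotopy from $f$ to $\pi f$ lifts to a $\pi_1X$-equivariant homotopy from $\tilde f$ to $\tilde\pi\tilde f$, where $\tilde\pi\in F$ lifts $\pi$. So $\tilde\pi$ commutes with $H_0$. Taking $\pi\neq1$ we see that $H_0$ is cyclic. Its normalizer in the free group $F$ is therefore cyclic. This normalizer contains $H$ and all $\tilde\pi$, so it projects onto $G$.

\smallskip\noindent{\em The case $m\geq2$.} Necessity follows from Proposition~\ref{prop:BU}, with $B=A_p$, $G=A_p\Pi$, and $\omega=\tau$ a central element of order $p$ in $A_p$.

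Assume that $m$ is exceptional. Put $M=H_m(Y)=\pi_m(Y)$ and fix a cellular $A$-map $f_0:X\to Y$. For $B\leq A$ consider the $B$-equivariant chain maps $\varphi:C_*(X)\to C_*(Y)$ with $\varphi(H_m(X))\subset M^\Pi$. The integers by which they act on $H_0=\Z$ form an ideal $J_B$. We claim that $1\in J_A$.

Passing from $\varphi$ to $\sum_{a\in A/B}a\varphi a^{-1}$ gives $[A:B]J_B\subset J_A$. A constant map shows that $1\in J_{\{1\}}$, so $|A|\in J_A$. The chain map $\sum_{\pi\in\Pi}\pi f_0$ shows that $|\Pi|\in J_A$. It is therefore enough to prove that $1\in J_P$ for $P=A_p$, where $p$ divides both orders.

Let $G=P\Pi$. Since $\per_p(G)$ divides $m+1$, the group $P$ acts freely on $S^m$ by complex or quaternionic scalars. The image of the restriction $\TH^{-m-1}(G;\Z)\to\TH^{-m-1}(P;\Z)$ contains an invertible element of $\TH^*(P;\Z)$, so this restriction is onto. By (\ref{eq:shift}),
\[
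M^P=M^G+\mathcal{N}_PM.
\]
Take a $P$-map $h:S^m\to Y$ and $y\in M$ such that $h_*[S^m]+\mathcal{N}_Py\in M^G$. Modify $h$ by the class $y\in\pi_m(Y)$ on a small disc, and equivariantly on the translates of the disc. The composition of the new map with a $P$-map $X\to S^m$ shows that $1\in J_P$. The claim follows.

Let $\varphi$ be a chain map representing $1\in J_A$. Since $C_*(X)$ is free and $Y$ is $(m-1)$-connected, there are $A$-linear maps $D:C_i(X)\to C_{i+1}(Y)$, $i<m$, such that $\varphi-f_0=\partial D+D\partial$ in degrees below $m$. In degree $m$, the $A$-linear map $u=\varphi-f_0-D\partial$ takes values in the group of cycles $M$. Modify $f_0$ equivariantly by $u(e)$ on each $m$-cell $e$. The resulting $A$-map $f$ agrees with $\varphi$ on $H_m(X)$. As $X$ is homotopy equivalent to a wedge of $m$-spheres, maps $X\to Y$ are determined up to homotopy by their effect on $H_m$. Hence $f$ is flat.
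\end{pf}

\section{From flat maps to colorings}

\subsection{Families of colorings and twisted products}

\begin{defn}
Let $A$ act on $\Gamma$, and freely on a complex $X$. An {\em $X$-family of $n$-colorings} of $\Gamma$ consists of an invariant triangulation of $X$, in which no edge joins two vertices of one orbit, and of maps $c_x:V(\Gamma)\to[n]$, $x\in V(X)$, such that $c_{ax}(au)=c_x(u)$ for $a\in A$, and
\begin{equation}\label{eq:family}
c_x(u)\neq c_y(v) \quad\mbox{if $uv$ is an edge and $x,y$ are equal or adjacent.}
\end{equation}
\end{defn}

The condition on the triangulation holds for every barycentric subdivision. The next construction is a variant of the twisted products of \cite{DS}. Schultz \cite{S2} proved a statement of this kind for vertex critical graphs.

\begin{prop}\label{prop:twist}
Let $\Gamma$ be a connected core and $A=Aut(\Gamma)$. If $\Gamma$ has an $X$-family of $n$-colorings, then there is a pure $d$-dimensional complex $K$ with $\chi(K)\leq n$ and $Hom(\Gamma,K)\simeq X$.
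\end{prop}

\begin{pf}
Let $\delta\geq2$ bound the diameter of the $1$-skeleton of $\Gamma$, and let $\ell=2\delta+2$. Let $\Omega$ be the set of functions $r:V(X)\to\{0,\dots,\ell\}$ whose maximum is $\ell$ and whose support is a simplex. Call $r,r'$ {\em close} if $\|r-r'\|_\infty\leq1$. Define $\widetilde K$ on the vertex set $V(\Gamma)\times\Omega$. Its simplices are the sets $\{(u_i,r_i)\}$, where the $u_i$ are distinct vertices of a simplex of $\Gamma$ and the $r_i$ are pairwise close.

For $a\neq1$ we have $\|r-ar\|_\infty=\ell$. Hence $K=\widetilde K/A$ is a pure $d$-dimensional simplicial complex, $\widetilde K\to K$ is a covering, and closed edge paths shorter than $\ell$ lift to closed paths. Choose equivariantly a vertex $x(r)$ at which $r$ equals $\ell$. If $r,r'$ are close, then $x(r)$ and $x(r')$ both lie in the support of $r$. So $(u,r)\mapsto c_{x(r)}(u)$ descends to a proper $n$-coloring of $K$.

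A cell $\zeta$ of $Hom(\Gamma,K)$ defines a non-degenerate map $\Gamma_\zeta\to K$, where $\Gamma_\zeta$ is obtained by replacing each vertex $u$ with $|\zeta(u)|$ copies. The group $\pi_1(\Gamma_\zeta)$ is generated by loops of length at most $2\delta+1$. Thus $\zeta$ has $|A|$ lifts, which $A$ permutes transitively. Each lift projects to a cell of $Hom(\Gamma,\Gamma)$. This cell is a single automorphism, since two bijections cannot differ at exactly one vertex. So exactly one lift projects to the identity.

This identifies the face poset of $Hom(\Gamma,K)$ with the poset $U$ of all assignments $\eta$ of non-empty subsets of $\Omega$ to the vertices of $\Gamma$, in which elements assigned to adjacent vertices are close.

For $x\in V(X)$ let $U_x\subset U$ be the order ideal of those $\eta$ which use only functions with $r(x)>0$. Any two functions used by one $\eta$ differ by at most $\delta<\ell$, so the $U_x$ cover $U$. An intersection $\bigcap_{x\in s}U_x$ is empty unless $s$ is a simplex of $X$.

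If $s$ is a simplex, consider the following self-maps of $\{r\in\Omega\mid r>0\mbox{ on }s\}$. First replace $r$ by $\max(r,j)$ on $s$, for $j=1,\dots,\ell$. Then, keeping the value $\ell$ on $s$, replace $r$ by $\min(r,j)$ outside $s$, for $j=\ell,\dots,0$. This sequence leads from the identity to a constant map. If $h,h'$ are equal or consecutive members and $r,r'$ are close, then $h(r),h'(r')$ are close. The inclusions $h\eta\subset h\eta\cup h'\eta\supset h'\eta$ therefore show that the intersection is contractible. By the Nerve Theorem \cite{Bj}, $U\simeq X$.
\end{pf}

\subsection{Cores with prescribed holonomy}

\begin{prop}\label{prop:rings}
Let $d\geq2$ and let $A,\Pi\leq\Sym$, where $\Pi\neq1$ and $A$ normalizes $\Pi$. For all large $L$ there are strongly connected, pure $d$-dimensional flag complexes $\Gamma_L\supset\sigma$ with the following properties.
\begin{enumerate}
\item[{\rm (a)}] $\Pi(\Gamma_L,\sigma)=\Pi$, the action of $A$ on $\sigma$ extends to $\Gamma_L$, and every non-degenerate self-map of $\Gamma_L$ belongs to $A$.
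\item[{\rm (b)}] If $X$ is a free $A$-complex with a flat map $f:X\to Hom(\sigma,\Delta^{[n]})$, then for all large $L$ the complex $\Gamma_L$ has an $X$-family of $n$-colorings.
\end{enumerate}
\end{prop}

\begin{pf}
Let $q=d+1\geq3$ and $\Pi\setminus\{1\}=\{\pi_1,\dots,\pi_k\}$. For each $j$, label the vertices of $\sigma$ by $1,\dots,q$ so that $\pi_j(q)\neq1$. With $\mathbf b=12\dots q$, form the word
\[
w=\mathbf b^L(12)^{\alpha_j}\,\mathbf b^L(12)^{\beta_j}\,\mathbf b^L(12)^{\gamma_j}\,\mathbf b^L,
\]
where $(\alpha_j,\beta_j,\gamma_j)=(j+1,\;k+j+1,\;4k+2-2j)$. These $3k$ exponents are distinct and at least $2$, and the length $N$ of $w$ does not depend on $j$.

Start with the frame $\phi_0=\iota$. At {\em step} $t=1,\dots,N$, obtain $\phi_t$ from $\phi_{t-1}$ by putting a new vertex in position $w_t$. Finally identify $\phi_N(i)$ with $\pi_j(i)$ for all $i$. The images $F_t$, $t\in\Z_N$, of these frames are the facets of a complex $R_j$, which we call a {\em ring}. The projectivity around it is $\pi_j$.

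Consecutive steps cross different ridges. At $F_0=\sigma$ this follows from $\pi_j(q)\neq1$. The facets containing a given vertex form an arc of $\Z_N$, whose length is bounded independently of $L$. Take $L$ so large that these arcs have fewer than $N/3$ elements. Then pairwise intersecting arcs have a common element, so $R_j$ is flag. Also, the common vertices of two facets lie in all facets of the shorter arc between them. Hence the $F_t$ are distinct, and only consecutive ones share a ridge.

Let $\Gamma_L$ be the union of the rings $\{a\}\times R_j$, for $a\in A$ and $1\leq j\leq k$, glued along $\sigma$ by identifying $(a,u)$ with $a(u)$ for $u\in\sigma$. It is flag, and $A$ acts on it through the first coordinate.

\smallskip
(a) Consider the incidence graph of facets and ridges of $\Gamma_L$. Up to leaves, it consists of the star formed by $\sigma$ and its ridges, together with one path for each ring. This path passes through $N-1$ facets and joins two different ridges of $\sigma$. A projectivity depends only on the homotopy class of a walk in this graph. So the holonomy group is generated by the elements $a\pi_ja^{-1}$, and equals $\Pi$. Moreover, the rings are exactly the shortest cycles of the graph.

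Let $h$ be a non-degenerate self-map. It sends the walk around a ring to a closed walk of the same length with a non-trivial projectivity. Such a walk is not null-homotopic, so it runs once around a ring.

Call step $t$ of a ring {\em marked} if the vertex which enters at step $t-1$ is the one which leaves at step $t+1$. Both vertices lie in the ridge $F_{t-1}\cap F_t$, on which $h$ is injective, and the condition does not depend on the direction of travel. So $h$ preserves marked and unmarked steps. For $1<t<N$ the condition reads $w_{t-1}=w_{t+1}$. Thus $R_j$ has exactly three maximal runs of more than two marked steps, of lengths $2\alpha_j,2\beta_j,2\gamma_j$. These runs determine $j$, the direction of travel, and the starting facet.

Consequently $h$ maps $\{a\}\times R_j$ to some $\{a'\}\times R_j$, preserving the numbering of steps. Each vertex enters at some step, so $h(a,u)=(a',u)$ for all vertices $u$ of $R_j$. On this ring $h$ agrees with $a'a^{-1}\in A$. This element is determined by $h|_\sigma$, so it is the same for all rings.

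\smallskip
(b) Let $Y'$ be the simplicial complex whose simplices are the sets of vertices of $Hom(\sigma,\Delta^{[n]})$ lying in a common cell. Sending a tuple of probability vectors to their product measure defines an $\Sym$-map $Hom(\sigma,\Delta^{[n]})\to Y'$. So $f$ gives a flat map $f':X\to Y'$.

On a sufficiently fine invariant triangulation of $X$, choose an equivariant simplicial approximation $x\mapsto c_x$ of $f'$. Then $x\mapsto c_x\circ\pi_j$ approximates $\pi_j^{-1}f'\simeq f'$. On a sufficiently fine subdivision, approximations of homotopic maps lie in one contiguity class \cite[Section 3.5]{Sp}. Hence, for each $j$ and all large $L$, there are simplicial maps $c^0,\dots,c^L:X\to Y'$, with consecutive ones contiguous, such that $c^0_x=c_x$ and $c^L_x=c_x\circ\pi_j$.

Extend $c_x$ to $R_j$ as follows. The vertex which enters position $i$ during the $s$-th copy of $\mathbf b$, $s\leq L$, gets the color $c^s_x(i)$. Each vertex which enters position $i$ later gets the color $c^L_x(i)$. This is consistent with the identification of $\phi_N(i)$ and $\pi_j(i)$. If $x,y$ are equal or adjacent, then $c_x^{s-1},c_x^s,c_y^{s-1},c_y^s$ lie in one cell, which gives (\ref{eq:family}) on each facet. Finally put $c_x(a,u)=c_{a^{-1}x}(u)$.
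\end{pf}

\subsection{Subdivided graphs}

For a graph $T$ and odd $N$, let $T^{(N)}$ be obtained by replacing each edge with a path of length $N$. Let $Z\to T$ be the bipartite double cover. It has vertices $(u,\pm1)$, and $(u,\epsilon)$ is joined to $(v,-\epsilon)$ for each edge $uv$. Its deck transformation $z\mapsto-z$ commutes with $Aut(T)$.

\begin{prop}\label{prop:subdiv}
Let $T$ be a connected, non-bipartite graph which is a core and not a cycle. Let $A=Aut(T)$ and let $X$ be a free $A$-complex. Suppose that there is a map $g:Z\times X\to S^{n-2}$ such that
\[
g(-z,x)=-g(z,x),\qquad g(az,ax)=g(z,x)\quad(a\in A).
\]
Then for each large odd $N$ there is a graph $K$ with $\chi(K)\leq n$ and $Hom(T^{(N)},K)\simeq X$.
\end{prop}

\begin{pf}
We first check that $T^{(N)}$ is a core. An endomorphism which is not an automorphism misses an edge, lying on the path of some edge $e$ of $T$. Folding the remains of this path gives a homomorphism $T^{(N)}\to(T-e)^{(N)}$. Round each vertex of $(T-e)^{(N)}$ to the end of its path which is at even distance along the path. A walk of length $N$ reduces to a non-backtracking walk of odd length with at most one original vertex in its interior, so its ends are rounded to adjacent vertices of $T-e$. We obtain a homomorphism $T\to T-e$, which is impossible.

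Since $T$ is not a cycle, its vertices are recognized in $T^{(N)}$ by their distances from the vertices of degree other than two. Hence $Aut(T^{(N)})=A$.

Let $t$ be the vertex at distance $i$ from $u$ on the path of the edge $uv$. Let $z_t\in Z$ be the point at fraction $i/N$ of the edge from $(u,(-1)^i)$ to $(v,-(-1)^i)$. As $N$ is odd, the map $t\mapsto z_t$ is well defined and equivariant. If $t,t'$ are adjacent, then $z_{t'}$ is within $1/N$ of $-z_t$.

Color $S^{n-2}$ with $n$ colors according to the radially projected facets of an inscribed regular simplex. Points which are sufficiently close to being antipodal have different colors. Let $c_x(t)$ be the color of $g(z_t,x)$. By uniform continuity this is an $X$-family if $N$ is large and the triangulation of $X$ is fine. Now apply Proposition~\ref{prop:twist}.
\end{pf}

\begin{exmp}\label{ex:bridge}{\rm
Proposition~\ref{prop:rings}(a), with $d=2$ and $A=1$, gives a connected graph $W$ with no non-trivial endomorphism, in which each edge lies in a triangle. Let $T$ consist of two copies of $W$, with the two copies of one vertex joined by a bridge. An endomorphism of $T$ maps each copy of $W$ identically onto a copy, and the bridge forces the two images to differ. So $T$ is a core and $Aut(T)=\{1,\omega\}$, where $\omega$ flips the bridge.

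Over the midpoint of the bridge $\omega z=-z$. Choose an odd map $g_0$ to $S^1\subset\mathbb{C}$ on the part of $Z$ over one half of $T$. This is possible since $Z$ is $1$-dimensional. Extend it by $g_0(\omega z)=-g_0(z)$. For odd $m$, the map $g(z,x)=g_0(z)x$, where $x\in S^m\subset\mathbb{C}^{(m+1)/2}$, satisfies the hypothesis of Proposition~\ref{prop:subdiv} with $X=S^m$ and $n=m+2$. For even $m$, restriction from $S^{m+1}$ gives such a map with $X=S^m$ and $n=m+3$.}
\end{exmp}

\section{Main results}\label{sec:main}

In the lower bounds of this section $K$ is an arbitrary simplicial complex.

\begin{thm}\label{thm:bound}
Suppose that an automorphism $\omega$ of $\Gamma$, of prime order $p$, permutes the vertices of $\sigma$ non-trivially, and that $p$ divides $|\Pi(\Gamma,\sigma)|$. Let $B\leq Aut(\Gamma)$ contain $\omega$ in its center. If $\per_p(\Pi_B)$ does not divide $m+1$, or if $\omega$ is a mirror, then
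\[
Coind_B(Hom(\Gamma,K))\geq m\Rightarrow\chi(K)\geq m+d+2.
\]
In particular this holds for all $m\geq 0$ if $\Pi_B$ contains $\Z_p\times\Z_p$.
\end{thm}

\begin{pf}
A coloring of $K$ with $m+d+1$ colors would give a composition
\[
f:E_mB\longrightarrow Hom(\Gamma,K)\longrightarrow Hom(\Gamma,\Delta^{[m+d+1]})\stackrel{\widehat\iota}{\longrightarrow}Y_m,
\]
in which the first two maps are $B$-equivariant. By Proposition~\ref{prop:transport}(a), $f$ satisfies the conditions of Proposition~\ref{prop:BU} with $G=\Pi_B$ and $\tau=\omega|_\sigma$. So $\per_p(\Pi_B)$ divides $m+1$ and, by Proposition~\ref{prop:transport}(b), $\omega$ is not a mirror.
\end{pf}

Finite periods are even, so the theorem contains (\ref{eq:Z}) for even $m$. A reflection of an odd cycle is a mirror, so it also contains the Babson-Kozlov theorem. In that case the argument is essentially the one in \cite{S1}.

For $A,\Pi$ as in Definition~\ref{def:exc}, say that $\Gamma$ is {\em of type $(A,\Pi)$} if $\Pi(\Gamma,\sigma)=\Pi$ and $\Gamma$ carries an action of $A$ which extends the action on $\sigma$.

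\begin{thm}\label{thm:main}
Let $d\geq1$ and $m\geq0$. For every complex $\Gamma$ of type $(A,\Pi)$,
\[
Coind_A(Hom(\Gamma,K))\geq m\Rightarrow\chi(K)\geq
\begin{cases}
m+d+1 & \mbox{if $m$ is exceptional,}\\
m+d+2 & \mbox{otherwise.}
\end{cases}
\]
This is optimal for all $d,m,A,\Pi$. Namely, there are a strongly connected $\Gamma$ of type $(A,\Pi)$ and a pure $d$-dimensional $K$ such that $Hom(\Gamma,K)$ is $(m-1)$-connected and equality holds.
\end{thm}

\begin{pf}
By Proposition~\ref{prop:transport}(a), an $n$-coloring of $K$ gives a flat map $E_mA\to Hom(\sigma,\Delta^{[n]})$. By Dold's theorem \cite{Dold}, $E_mA$ has no $A$-map to a free complex of dimension less than $m$, so $n\geq m+d+1$. If $n=m+d+1$, then $m$ is exceptional by Proposition~\ref{prop:flat}.

For optimality let $n$ be the stated bound, and assume first that $d\geq2$. There is a flat map $E_mA\to Hom(\sigma,\Delta^{[n]})$. For exceptional $m$ this is Proposition~\ref{prop:flat}. Otherwise the target is $m$-connected, so $A$-maps exist and all of them are flat. Propositions~\ref{prop:rings} and \ref{prop:twist} now give $\Gamma$ and $K$ with $Hom(\Gamma,K)\simeq E_mA$ and $\chi(K)\leq n$.

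If $d=1$, then $A=\Pi=\Z_2$ and the exceptional integers are the odd ones. Take $\Gamma=T^{(N)}$ for the graph $T$ of Example~\ref{ex:bridge}, and use Proposition~\ref{prop:subdiv}.
\end{pf}

\begin{cor}\label{cor:phi}
Let $\tau\in\Pi\leq\Sym$ be an involution. The implication {\rm (\ref{eq:Z})} holds for all $\Phi_d$-complexes of type $(\langle\tau\rangle,\Pi)$ exactly for the values of $m$ in Table~{\rm\ref{tab}}. For each other $m$ there are such a complex $\Gamma$ and a pure $d$-dimensional $K$ with
\[
Hom(\Gamma,K)\simeq S^m \quad\mbox{and}\quad \chi(K)=m+d+1.
\]
\end{cor}

\begin{pf}
Here $m=1$ is exceptional if and only if $\Pi$ is cyclic, and $m\geq2$ is exceptional if and only if $\per_2(\Pi)$ divides $m+1$. In the construction take $E_m\Z_2=S^m$.
\end{pf}

\begin{exmp}{\rm
Let $d=5$, $A=\langle(123)\rangle$ and $\Pi=\langle(456)\rangle$. No $m$ is exceptional. For large $L$, the $1$-skeleton $T$ of $\Gamma_L$ has chromatic number $7$, by Proposition~\ref{prop:rings}(b) with $X=A$ and because $\Pi\neq1$. Since $Hom(T,H)=Hom(\Gamma_L,Clique(H))$, it is a homotopy test graph. Its only endomorphisms are the three elements of $A$. Thus a test graph, even a core, need not have any involution.}
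\end{exmp}

For graphs we can drop the invariant facet and decide the question for each individual core, up to subdivision. Part (a) below is due to Schultz \cite{S1}, and (b) is its converse.

\begin{thm}\label{thm:graphs}
Let $T$ be a connected, non-bipartite graph which is a core.
\begin{enumerate}
\item[{\rm (a)}] If some involution of $T$ flips an edge and fixes a vertex, then $T^{(N)}$ is a homotopy test graph for every odd $N\geq3$.
\item[{\rm (b)}] Otherwise, for all sufficiently large odd $N$, the graph $T^{(N)}$ is not a homotopy test graph.
\end{enumerate}
\end{thm}

\begin{pf}
We have $\chi(T^{(N)})=3$ for odd $N\geq3$, so (a) follows from Theorem~\ref{thm:bound}.

In (b), $T$ is not a cycle. Let $A=Aut(T)$ and $k=|A|$. Consider the equivariant line bundle $\lambda=Z\times_{\pm1}\mathbb{C}$ over $T$ and its class $e=c_1(\lambda)\in H^2_A(T;\Z)$, which satisfies $2e=0$. We show that some power of $e$ is pulled back from $BA$.

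Put $\psi(a)=-2$ if $a$ is an involution which flips an edge, and $\psi(a)=0$ otherwise. Characters take integer values on involutions, so $k\psi$ is the character of a virtual complex representation $V$. Suppose that an elementary abelian $2$-subgroup $E\leq A$ fixes a point $t$ of the space $T$. An element $a\in E$ acts on the fibre $\lambda_t$ by $-1$ if it flips an edge with midpoint $t$. Otherwise it acts by $+1$ and fixes a vertex, so by assumption it flips no edge. Therefore $V|_E=k(\lambda_t-1)$, and $c_k(V)|_E=c_1(\lambda_t)^k$.

Let $u\in H^{2k}_A(T;\Z)$ be the pullback of the $2$-primary component of $c_k(V)$, and let $y=u-e^k$. This class restricts to zero for all pairs $(E,t)$ as above. By Quillen's theorem \cite[Theorem 6.2]{Q}, a class in $H^*_A(T;\F_2)$ with this property is nilpotent. So some power of $y$ is divisible by $2$. Since $y$ is $2$-primary and $H^i_A(T;\Z)$ is annihilated by $k$ for $i\geq2$, the class $y$ itself is nilpotent. Using $2e=0$, we obtain for large $j$
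\[
u^{2^j}=(e^k+y)^{2^j}=e^{s},\qquad s=2^jk.
\]

Let $m=2s-1$ and $X=E_mA$. The bundle $\lambda^{\oplus s}$ induces an oriented bundle of real rank $2s$ on the $2s$-dimensional complex $(T\times X)/A$. Its Euler class $e^s$ is pulled back from $X/A$, which has dimension $2s-1$, so it vanishes. Hence the bundle has a section of unit length. Such a section is a map $g:Z\times X\to S^m$ as in Proposition~\ref{prop:subdiv}. For large odd $N$ we obtain a graph $K$ such that $Hom(T^{(N)},K)$ is $(m-1)$-connected and $\chi(K)\leq m+2$.
\end{pf}

\begin{rem}{\rm
The optimality in Theorem~\ref{thm:main} refers to the class of all complexes of a given type. An individual complex can satisfy the stronger bound at an exceptional $m$, as those with a mirror do. We have not proved an analogue of Theorem~\ref{thm:graphs} for $d\geq2$.}
\end{rem}

\end{document}
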